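\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{terminology}[theorem]{Terminology}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\rank}{rank}

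\title[Extending finite torsors by counting summands]
{Extending finite torsors over strongly $F$-regular singularities by counting summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14B05, 14L15, 14L30}
\keywords{$F$-regularity, $F$-purity, $F$-signature, finite torsors}

\begin{document}

\begin{abstract}
Carvajal-Rojas showed that a strongly $F$-regular germ $R$ has a cover of degree at most
$1/s(R)$, built from linearly reductive quasitorsors, on which torsors over big opens extend
whenever the group is finite with solvable neutral component. Vial removed the solvability
hypothesis by means of the local structure of tame stacks. We give a short proof, valid for all
finite algebraic groups, that needs no stacks, no Hopf algebra integrals, and no second
cohomology. Its main step is a count of direct summands, which shows that the coordinate ring of
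an infinitesimal torsor over a big open of an $F$-pure normal germ is a sum of modules of rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a regular scheme, a finite torsor given outside a closed subset of codimension at least two
extends across that subset \cite{MB85}. Singularities obstruct such extensions, but for mild
singularities one may hope that the obstruction disappears on a finite cover. For strongly
$F$-regular germs and \'etale groups this is a theorem of J.~Carvajal-Rojas, K.~Schwede, and
K.~Tucker \cite[Theorem~A]{CST18}, who bounded the degree of the cover by the reciprocal of the
$F$-signature $s(R)$. In positive characteristic there are infinitesimal groups as well, and they
led Carvajal-Rojas to the following problem.

\begin{question}[{cf.\ \cite[Question 1.1]{Car22}}]
Does a strongly $F$-regular germ have a strongly $F$-regular finite cover, assembled from
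quasitorsors, on which all finite torsors over big opens extend?
\end{question}

\begin{setup}\label{setup}
Fix an algebraically closed field $k$ of characteristic $p>0$. A \emph{$k$-germ} is a noetherian,
$F$-finite, henselian local $k$-algebra with residue field $k$. Let $(R,\m)$ be a normal $k$-germ
with field of fractions $K$, and let $U\subset X=\Spec R$ be a \emph{big} open, \emph{i.e.}\ one
whose complement has codimension at least $2$.
\end{setup}

\begin{terminology}
A \emph{finite algebraic group} is a finite group-scheme $G/k$. Its order is
$o(G)=\dim_k\sO(G)$, its neutral component is $G^\circ$, and it is \emph{infinitesimal} if
$G=G^\circ$. A finite extension $R\subset S$ is a \emph{$G$-quasitorsor} if $G$ acts on $S$ with
invariants $R$ and $\Spec S\to\Spec R$ is an fppf $G$-torsor over some big open.
\end{terminology}

The purpose of this paper is to give a short proof of the following answer.

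\begin{mainthm}
Let $R$ be a strongly $F$-regular $k$-germ. There is a chain
\[
R=R_0\subsetneq R_1\subsetneq\cdots\subsetneq R_t=R^\star,\qquad t\geq 0,
\]
of finite local extensions of strongly $F$-regular $k$-germs, in which $R_i\subset R_{i+1}$ is a
$G_i$-quasitorsor, with the following properties.
\begin{enumerate}
\item Each $G_i$ is linearly reductive. In fact, it is $\mu_p$ or a constant group of order prime
to $p$.
\item The field of fractions $K^\star$ of $R^\star$ satisfies $[K^\star:K]\leq 1/s(R)$.
\item For every big open $U^\star\subset X^\star=\Spec R^\star$ and every finite algebraic group
$G/k$, the restriction map
$\check H^1(X^\star_{\mathrm{fl}},G)\to\check H^1(U^\star_{\mathrm{fl}},G)$ is surjective. That
is, every $G$-torsor over $U^\star$ extends to one over $X^\star$.
\end{enumerate}
\end{mainthm}

With (3) restricted to groups for which $G^\circ$ is solvable, this is the Main Theorem of
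\cite{Car22}. The proof there builds trace maps from the integrals of Hopf algebras, treats
unipotent and diagonalizable groups separately, and reaches solvable groups through twisted forms
and the vanishing of second flat cohomology. C.~Vial has recently removed the restriction
\cite[Theorem~C]{Via26}. He shows that the trace is surjective exactly when the stabilizers are
linearly reductive. He then applies the local structure theorem for tame stacks \cite{AOV08},
which rests on deformation theory and Artin approximation.

Our proof replaces all of this machinery with one ring homomorphism. A torsor $V\to U$ extends as
soon as $S=H^0(V,\sO_V)$ is a free $R$-module, so we only ask how $S$ decomposes as a module.
This is governed by its endomorphism ring.

\begin{theoremA}[Theorem \ref{thm.End}]
In Setup \ref{setup}, let $V\to U$ be a torsor under an infinitesimal group $G$. Let
$H\subset G$ be the stabilizer of a closed point of $\Spec S$, where $S=H^0(V,\sO_V)$. There is a
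surjective ring homomorphism
\[
\End_R(S)\longrightarrow\End_H\bigl(\sO(G)\bigr),
\]
and it takes projections of $S$ onto $R$ to projections of $\sO(G)$ onto $k$.
\end{theoremA}

When $R$ is $F$-pure, a projection of $S$ onto $R$ exists. Its image shows that $H$ is linearly
reductive, hence diagonalizable by Nagata's theorem. The $H$-module $\sO(G)$ then breaks into
$o(G)$ pieces, and surjectivity forces $S$ to break into as many. Since $S$ has rank $o(G)$, the
pieces have rank one.

\begin{theoremB}[Theorem \ref{thm.Sum}, Corollary \ref{cor.Extension}]
In Setup \ref{setup}, suppose that $R$ is $F$-pure. If $h\colon V\to U$ is a torsor under an
infinitesimal group, then $h_*\sO_V$ is a direct sum of invertible sheaves of $p$-power order.
Consequently, if $U$ is simply connected and $\Pic U$ has no element of order $p$, then every
torsor over $U$ under a finite algebraic group extends to $X$.
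\end{theoremB}

To prove the Main Theorem, it remains to take Galois covers and cyclic covers for as long as
possible. The $F$-signature gets multiplied by the degree each time, so the process ends. This last
part is not new: the strategy is that of \cite{CST18}, and the transformation rule and its use for
cyclic covers are \cite[Theorem 4.8, Proposition 4.20]{Car22}. We prove what we need of them in
Section \ref{sec.Cover}.

Theorems A and B have antecedents too. The linear reductivity of stabilizers is due to Vial, for
splinters \cite[Theorem~B]{Via26}, and his Proposition~2.5 uses the same orbit map as we do. The
description of $\End_R(S)$ as a smash product, and its use to match summands of $S$ with
representations, go back to M.~Auslander's work on quotient singularities; see \cite{Aus62} and
\cite[Chapter~5]{LW12}. What we add is to restrict this description to an orbit and count
summands. This makes it unnecessary to reduce the structure group from $G$ to $H$, which is what
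the structure theorem for tame stacks provides.

Apart from generalities on reflexive sheaves and torsors, the proof quotes Nagata's theorem, two
standard theorems on the $F$-signature, and the Krull--Schmidt property of henselian rings. They
are stated in Section \ref{sec.Prelim}, and all but the last already appear in \cite{Car22}. No
result of \cite{CST18}, \cite{Car22}, or \cite{Via26} is assumed.

\section{Conventions and preliminaries}\label{sec.Prelim}

Unadorned tensor products are over $k$, and groups act on schemes on the right. We write $F$ for
the absolute Frobenius.

\subsection{$F$-signatures}
Let $(R,\m)$ be a $k$-germ of dimension $d$ and $M$ a finite $R$-module. The largest rank of a
free direct summand of $M$ is
\[
\frk_R M=\dim_k M/I_R(M),\quad\text{where}\quad
I_R(M)=\{x\in M\mid \varphi(x)\in\m\text{ for all }\varphi\in\Hom_R(M,R)\}.
\]
The \emph{$F$-signature} is $s(R)=\lim_e\frk_R(F^e_*R)/p^{ed}\in[0,1]$; the limit exists by
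\cite{Tuc12}. We use two facts about it. First, $s(R)>0$ if and only if $R$ is strongly
$F$-regular \cite[Theorem 0.2]{AL03}. Second, if $R$ is a domain, then by
\cite[Theorem 4.11]{Tuc12}
\begin{equation}\label{eq.Tucker}
\lim_{e\to\infty}\frac{\frk_R(F^e_*M)}{p^{ed}}=\rank M\cdot s(R).
\end{equation}
A strongly $F$-regular germ is a normal domain and is \emph{$F$-pure}, meaning that
$R\to F^e_*R$ splits for all $e$; see \cite{HH89}.

\subsection{Modules and torsors over big opens}\label{sec.Big}
Let $R$ and $U$ be as in Setup \ref{setup}. As $R$ is henselian, \emph{the endomorphism ring of an
indecomposable finite $R$-module is local} \cite[Theorem 1.8]{LW12}. As $R$ is normal,
$H^0(U,\sO_U)=R$, and $H^0(U,-)$ is a fully faithful functor from vector bundles on $U$ to finite
reflexive $R$-modules; restriction to $U$ recovers the bundle \cite[Tag 0AVT]{Stacks}.

Let $h\colon V\to U$ be a torsor under a finite algebraic group $G$. Its \emph{coordinate ring}
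$S=H^0(U,h_*\sO_V)$ is thus a finite reflexive $R$-module of rank $o(G)$. Taking global sections
of the coaction on $h_*\sO_V$ gives a coaction $\alpha\colon S\to S\otimes\sO(G)$ with invariants
$R$, so $R\subset S$ is a $G$-quasitorsor.

\begin{lemma}\label{lem.Free}
If $S$ is a free $R$-module, then $\Spec S\to X$ is a $G$-torsor extending $h$.
\end{lemma}
\begin{proof}
The map $S\otimes_RS\to S\otimes\sO(G)$, $a\otimes b\mapsto(a\otimes1)\alpha(b)$, is a map of
finite free $R$-modules that is bijective over $U$. Hence it is bijective.
\end{proof}

\subsection{Finite group-schemes and their orbits}
Representations of a finite algebraic group $G$ are the left modules over the dual Hopf algebra
$kG=\Hom_k(\sO(G),k)$. A coaction $\alpha$ corresponds to the action
$u\cdot x=(\mathrm{id}\otimes u)\alpha(x)$, and $x$ is invariant if and only if $u\cdot x=u(1)x$
for all $u\in kG$. The group is \emph{linearly reductive} if taking invariants is exact. Examples
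are $\mu_p$ and the constant groups of order prime to $p$. \emph{Nagata's theorem} says that an
infinitesimal linearly reductive group over $k$ is diagonalizable, so that its representations are
direct sums of one-dimensional ones; see \cite[IV, \S3, 3.6]{DG70} or
\cite[Theorem 5.7.4]{Mon93}.

If $G$ acts on $\Spec A$, the \emph{smash product} $A\#kG$ is the vector space $A\otimes kG$ with
the product $(a\otimes u)(b\otimes v)=\sum a\,(u_{(1)}\cdot b)\otimes u_{(2)}v$, where
$\sum u_{(1)}\otimes u_{(2)}$ is the coproduct of $u$ \cite[\S4.1]{Mon93}. This $k$-algebra is
functorial for equivariant algebra maps. It acts on $A$, with $a\otimes u$ acting as
$b\mapsto a\,(u\cdot b)$.

The next lemma is standard.

\begin{lemma}\label{lem.Orbit}
Let an infinitesimal group $G$ act on $\Spec A$, and let $H$ be the stabilizer of a $k$-point $y$.
Let $H$ act on $G$ by the left translations $g\mapsto \eta^{-1}g$, $\eta\in H$.
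\begin{enumerate}
\item The pullback $\theta\colon A\to\sO(G)$ along the orbit map $g\mapsto yg$ has image
$\sO(G)^H$.
\item If the trivial representation $k$ is a direct summand of the $H$-module $\sO(G)$, then $H$
is linearly reductive.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C=\sO(G)^H$. As $H$ acts freely, $G\to\Spec C$ is an $H$-torsor
\cite[\S12, Theorem 1]{Mum08}. The orbit map therefore factors through a monomorphism
$\Spec C\to\Spec A$. A finite monomorphism is a closed immersion, which gives (1).

Since $C$ is local, $\sO(G)$ is a free $C$-module. Let $H$ act on the second factors in the torsor
isomorphism $\sO(G)\otimes_C\sO(G)\cong\sO(G)\otimes\sO(H)$. We see that the $H$-module $\sO(G)$
is a summand of a finite sum of copies of $\sO(H)$. Under the hypothesis of (2), so is $k$.
Dualizing, $k$ is a projective $kH$-module, so $(-)^H=\Hom_H(k,-)$ is exact.
\end{proof}

\section{Endomorphisms of infinitesimal quasitorsors}\label{sec.End}

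Throughout this section, $R$ and $U$ are as in Setup \ref{setup}. Until \S\ref{sec.Extension}, we
fix an infinitesimal group $G$ and a $G$-torsor $h\colon V\to U$ with coordinate ring $S$. Let $y$
be a closed point of $\Spec S$. It is a $k$-point, and we take $H$ and $\theta\colon S\to\sO(G)$
as in Lemma \ref{lem.Orbit}.

\subsection{Restriction to the orbit}

\begin{theorem}\label{thm.End}
There is a surjective homomorphism of $k$-algebras
$\Theta\colon\End_R(S)\to\End_H(\sO(G))$. If $\rho\in\End_R(S)$ is a projection onto $R$, then
$\Theta(\rho)$ is a projection onto the constants $k\subset\sO(G)$.
\end{theorem}
\begin{proof}
For any $G$-torsor $\Spec B\to\Spec A$, the action map $B\#kG\to\End_A(B)$ is bijective
(cf.\ \cite{KT81}). Indeed, it is obtained by applying $\Hom_B(-,B)$ to the torsor isomorphism
$B\otimes_AB\to B\otimes\sO(G)$. Applying this over the affine opens of $U$ and taking global
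sections gives $S\#kG=\End_R(S)$. Applying it to $G\to\Spec k$, with $G$ acting by right
translations, gives $\sO(G)\#kG=\End_k(\sO(G))$. As $\theta$ is equivariant, we obtain an algebra
homomorphism
\[
\Theta\colon\End_R(S)=S\#kG\xrightarrow{\ \theta\otimes\mathrm{id}\ }\sO(G)\#kG
=\End_k\bigl(\sO(G)\bigr).
\]
By Lemma \ref{lem.Orbit}(1), its image is $\sO(G)^H\otimes kG$. Left translations commute with
right translations, so the conjugation action of $H$ on $\End_k(\sO(G))=\sO(G)\otimes kG$ is its
action on the first factor alone. Hence $\sO(G)^H\otimes kG=\End_H(\sO(G))$.

By construction, $\Theta(u)=u$ for $u\in kG$, and $\Theta(\varphi)\circ\theta=\theta\circ\varphi$
for $\varphi\in\End_R(S)$. A projection $\rho$ onto $R=S^G$ satisfies $\rho(1)=1$ and
$u\circ\rho=u(1)\rho$ for all $u\in kG$, so $\Theta(\rho)$ satisfies the same equations. They say
that $\Theta(\rho)$ fixes $1$ and takes its values in $\sO(G)^G=k$.
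\end{proof}

\subsection{Counting summands}

\begin{theorem}\label{thm.Sum}
If $R$ is $F$-pure, then $h_*\sO_V$ is a direct sum of invertible sheaves whose orders in $\Pic U$
are powers of $p$.
\end{theorem}
\begin{proof}
Choose $q=p^e$ such that $f^q=0$ for all $f$ in the augmentation ideal $J\subset\sO(G)$. For
$a\in S$ we have $\alpha(a)-a\otimes1\in S\otimes J$. Thus $\alpha(a^q)=a^q\otimes1$, \emph{i.e.}\
$a^q\in R$. The Frobenius of $R$ therefore factors as
\begin{equation}\label{eq.Frobenius}
R\subset S\xrightarrow{\ a\,\mapsto\,a^q\ }F^e_*R.
\end{equation}
Composing the second map with a splitting $F^e_*R\to R$ gives a projection of $S$ onto $R$. By
Theorem \ref{thm.End}, $k$ is a direct summand of the $H$-module $\sO(G)$. So $H$ is linearly
reductive by Lemma \ref{lem.Orbit}(2), and diagonalizable by Nagata's theorem.

Write $S=M_1\oplus\cdots\oplus M_m$ with each $M_i$ a nonzero indecomposable $R$-module, and let
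$\varepsilon_i\in\End_R(S)$ be the projections. The $\Theta(\varepsilon_i)$ are orthogonal
idempotents with sum $1$, so their images give a decomposition
$\sO(G)=W_1\oplus\cdots\oplus W_m$ of $H$-modules. Being surjective, $\Theta$ maps the local ring
$\End_R(M_i)=\varepsilon_i\End_R(S)\varepsilon_i$ onto $\End_H(W_i)$. Hence $\End_H(W_i)$ is local
or zero, and has no idempotents other than $0$ and $1$. Since $W_i$ is a direct sum of
one-dimensional representations, $\dim_kW_i\leq1$. On the other hand, $\rank M_i\geq1$ because $S$
is torsion-free. Therefore
\[
o(G)=\sum_{i=1}^m\dim_kW_i\ \leq\ m\ \leq\ \sum_{i=1}^m\rank M_i=o(G),
\]
and every $M_i$ has rank one. Restricting to $U$, we obtain $h_*\sO_V=\bigoplus_i\sL_i$ with each
$\sL_i$ invertible.

Finally, $h^*h_*\sO_V\cong\sO_V\otimes\sO(G)$ is free, and $F^e\colon U\to U$ factors through $h$
by \eqref{eq.Frobenius}. So $F^{e*}h_*\sO_V=\bigoplus_i\sL_i^q$ is free. Then $H^0(U,\sL_i^q)$ is
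a summand of a free module over the local ring $R$, hence is free, and $\sL_i^q\cong\sO_U$.
\end{proof}

\subsection{An extension criterion}\label{sec.Extension}
We call $U$ \emph{simply connected} if all its connected finite \'etale covers have degree one.

\begin{corollary}\label{cor.Extension}
Suppose that $R$ is $F$-pure, that $U$ is simply connected, and that $\Pic U$ has no element of
order $p$. Then, for every finite algebraic group $G/k$, every $G$-torsor $V\to U$ extends to a
$G$-torsor over $X$.
\end{corollary}
\begin{proof}
The $G/G^\circ$-torsor $V/G^\circ\to U$ is finite \'etale, so it has a section. The preimage
$V^\circ\subset V$ of this section is a $G^\circ$-torsor over $U$, and $V$ is the induced
$G$-torsor $V^\circ\wedge^{G^\circ}G$. By Theorem \ref{thm.Sum} and the hypothesis on $\Pic U$,
the coordinate ring of $V^\circ$ is a free $R$-module. By Lemma \ref{lem.Free}, $V^\circ$ extends
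to a $G^\circ$-torsor $Y\to X$. The $G$-torsor $Y\wedge^{G^\circ}G$ extends $V$.
\end{proof}

\section{Construction of the maximal cover}\label{sec.Cover}

We now arrange the two hypotheses on $U$ in Corollary \ref{cor.Extension}, following
\cite{CST18,Car22}.

\subsection{The transformation rule}

\begin{proposition}[{cf.\ \cite[Theorem 4.8]{Car22}}]\label{pro.Rule}
Let $(R,\m)\subset(S,\n)$ be a finite extension of $k$-germs, with $R$ strongly $F$-regular and
$S$ of rank $n$ over $R$. Suppose that $T$ freely generates the $S$-module $\Hom_R(S,R)$ and that
$T(\n)\subset\m$. Then $T(1)$ is a unit and $s(S)=n\cdot s(R)$. In particular, $S$ is strongly
$F$-regular.
\end{proposition}
\begin{proof}
For every finite $S$-module $M$, adjunction gives a bijection
\begin{equation}\label{eq.Adjunction}
\Hom_S(M,S)\longrightarrow\Hom_R(M,R),\qquad\psi\longmapsto T\circ\psi.
\end{equation}
Let $d=\dim R=\dim S$. By \eqref{eq.Tucker}, $\frk_R(F^e_*S)/p^{ed}$ tends to $n\cdot s(R)>0$. In
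particular, for large $e$ there is an $R$-linear surjection $F^e_*S\to R$. It factors through $T$
by \eqref{eq.Adjunction}, so $T$ is surjective. Since $S=k\oplus\n$ and $T(\n)\subset\m$, it
follows that $T(1)$ is a unit and that $T^{-1}(\m)=\n$. Now \eqref{eq.Adjunction} gives
$I_S(M)=I_R(M)$, and so $\frk_SM=\frk_RM$. Take $M=F^e_*S$, divide by $p^{ed}$, and let
$e\to\infty$.
\end{proof}

\subsection{Galois covers and cyclic covers}

\begin{proposition}\label{pro.Step}
In Setup \ref{setup}, let $R$ be strongly $F$-regular. Suppose that $U$ is not simply connected or
that $\Pic U$ has an element of order $p$. Then there is a $G$-quasitorsor $R\subset S$, where $G$
is $\mu_p$ or a nontrivial constant group of order prime to $p$, such that $S$ is a strongly
$F$-regular $k$-germ and $s(S)=o(G)\cdot s(R)$.
\end{proposition}
\begin{proof}
In each case, $S$ will be the coordinate ring of a $G$-torsor over $U$. We show that $S$ is local,
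hence a $k$-germ. We also exhibit $T\in\Hom_R(S,R)$ such that $T(\n)\subset\m$ and the pairing
$(a,b)\mapsto T(ab)$ is perfect over $U$. By \S\ref{sec.Big}, such a $T$ freely generates
$\Hom_R(S,R)$, so Proposition \ref{pro.Rule} applies.

If $U$ is not simply connected, take a connected Galois \'etale cover $V\to U$ with group
$G\neq1$. As $V$ is normal and connected, $S$ is a domain. Being finite over a henselian local
ring, it is local. Put $T=\sum_{g\in G}g$. Over $U$, the pairing is the trace form of an \'etale
cover, which is perfect. As $G$ preserves $\n$, we have $T(\n)\subset\n\cap R=\m$. Moreover,
$T(1)=o(G)$ is a unit by Proposition \ref{pro.Rule}, so $p\nmid o(G)$.

If $\sL\in\Pic U$ has order $p$, an isomorphism $\sL^p\cong\sO_U$ makes
$\bigoplus_{i=0}^{p-1}\sL^i$ the algebra of a $\mu_p$-torsor over $U$. Its coordinate ring is
$S=R\oplus S_1\oplus\cdots\oplus S_{p-1}$ with $S_i=H^0(U,\sL^i)$. Let $T$ be the projection onto
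$R$. The pairing is perfect over $U$ because the products $\sL^i\otimes_{\sO_U}\sL^{p-i}\to\sO_U$
are isomorphisms. If $a\in S_i$ with $0<i<p$, then $a^p\in R$ is not a unit, for otherwise $a$
would trivialize $\sL^i$. So every maximal ideal of $S$ contains
$\m\oplus S_1\oplus\cdots\oplus S_{p-1}$. This subspace has codimension one, so it is the only
maximal ideal $\n$ of $S$, and $T(\n)=\m$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of the Main Theorem]
Start with $R_0=R$. If some big open of $\Spec R_i$ is not simply connected or carries an
invertible sheaf of order $p$, let $R_i\subset R_{i+1}$ be the $G_i$-quasitorsor given by
Proposition \ref{pro.Step}. Its degree is $o(G_i)\geq2$. Writing $K_i$ for the field of fractions
of $R_i$, we have
\[
1\geq s(R_i)=[K_i:K]\cdot s(R)\geq 2^i s(R).
\]
Since $s(R)>0$, the construction stops at some $R_t=R^\star$, and (1) and (2) hold. Because it
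stops there, every big open $U^\star\subset\Spec R^\star$ is simply connected and $\Pic U^\star$
has no element of order $p$. As $R^\star$ is normal and $F$-pure, Corollary \ref{cor.Extension}
gives (3).
\end{proof}

\section{An application to Frobenius-trivial bundles}

We end with a by-product of Theorem \ref{thm.Sum}. Applied to the ring $R^\star$ above, it shows
that Frobenius-trivial bundles on big opens of $X^\star$ are trivial, as in
\cite[Theorem~D]{Via26}. See \cite{LFG26} for an analog over proper Frobenius-split schemes.

\begin{corollary}
In Setup \ref{setup}, let $R$ be $F$-pure and let $\sE$ be a vector bundle on $U$ such that
$F^{e*}\sE$ is trivial. Then $\sE$ is a direct sum of invertible sheaves of $p$-power order.
\end{corollary}
\begin{proof}
Let $r=\rank\sE$, and let $G$ be the kernel of the $e$-th Frobenius of $\mathrm{GL}_r$. By
hypothesis, the frame bundle of $\sE$ is induced from a $G$-torsor $h\colon V\to U$. Thus $h^*\sE$
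is trivial, and $\sE\otimes_{\sO_U}h_*\sO_V\cong(h_*\sO_V)^{\oplus r}$ by the projection formula.
We saw after \eqref{eq.Frobenius} that $\sO_U$ is a summand of $h_*\sO_V$, so $\sE$ is a summand
of $(h_*\sO_V)^{\oplus r}$. Now use Theorem \ref{thm.Sum} and the Krull--Schmidt theorem for the
modules of global sections.
\end{proof}

\end{document}
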